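\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mes}{\operatorname{mes}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{On the error of the averaging method in typical multi-frequency systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a system with $n$ slow variables and $m$ fast phases whose frequencies
depend on the slow variables. Such a system crosses a dense set of resonances,
and the averaging method describes it only for most initial conditions. The
classical bound for the measure of the initial conditions whose error reaches
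$\rho$ within time $1/\eps$ is $O(\sqrt\eps/\rho)$. Arnold asked what the error
is in a generic multi-frequency system. We prove that for a typical (prevalent)
smooth system with $n\ge2$, $m\ge3$ this measure has the exact order
$\eps/\rho^2+\sqrt\eps$. Thus the best accuracy outside a set of measure
$O(\sqrt\eps)$ is of order $\eps^{1/4}$. The upper bound holds for all $n,m$ and
puts no non-degeneracy condition on the oscillating part of the perturbation.
The main tool is the approximate integral by which Gao, Neishtadt and Okunev
computed the phase at a resonance.
\end{abstract}

\section{Introduction}

In many problems of perturbation theory the variables split into slow ones, with
velocities of order $\eps$, and fast phases. The averaging method replaces the
velocities of the slow variables by their averages over the phases. If there are
several phases, the slow drift carries their frequencies through resonances.
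There most trajectories receive a small kick, while a few are captured and leave
the averaged trajectory altogether. The accuracy of the method is therefore
described by the measure of the set $\B(\eps,\rho)$ of initial conditions for
which the error reaches $\rho$ within time $1/\eps$.

The case of two frequencies whose ratio changes monotonically is well understood
\cite{Arn65,Nei75,Nei14}. If the pendulum-like systems attached to the resonances
are non-degenerate, the error is $O(\sqrt\eps\,|\ln\eps|)$ outside a set of
measure $O(\sqrt\eps)$. The degenerate case was studied by Pronchatov \cite{Pro}.
There the error is $O(\sqrt{\eps/\varkappa})$ outside a set of measure
$\varkappa\ge{\rm const}\cdot\sqrt\eps$, see \cite[Sec.~6.1]{AKN}. This is the
closest precedent for our upper bound.

With three or more frequencies, resonant surfaces intersect each other, and
averaged trajectories touch them. Anosov \cite{Ano} and Kasuga \cite{Kas}
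justified averaging for most initial conditions. Neishtadt \cite{Nei76} showed
that for a non-degenerate frequency map the mean error is $O(\sqrt\eps)$. Hence
\begin{equation}\label{old}
\mes\B(\eps,\rho)=O(\sqrt\eps/\rho).
\end{equation}
Bakhtin \cite{Bak} extended estimates of this kind to systems with few slow
variables. To find the error in generic multi-frequency systems is Arnold's
Problem 1972-10 in \cite{ArnP}, and \cite[Sec.~6.1]{AKN} suggests that
\eqref{old} can be improved for typical perturbations. We know of no such
improvement.\footnote{The older results and their locations are quoted from
memory. None of them is used in the proofs.} Here we show that, typically,
$$
\mes\B(\eps,\rho)\asymp\frac{\eps}{\rho^2}+\sqrt\eps ,\qquad
\sqrt\eps\le\rho\le\rho_0={\rm const}.
$$
So \eqref{old} has the right order only at the two ends of this range, and the
two-frequency estimate $\sqrt\eps\,|\ln\eps|$ does not carry over. The word
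``typical'' is meant in the sense of measure (prevalence \cite{HSY}), not of Baire
category.

The main idea is taken from Gao, Neishtadt and Okunev \cite{GNO}. They continue
the energy of the pendulum-like system, which contains a term linear in the
phase, far beyond the resonant zone. Its balance along a trajectory expresses the
increment of the phase through the change of a single-valued function, and this
gives them the phase at the resonance. We use the same balance, with a weight, to
bound the time spent near a resonance. Smoothed small denominators combined with
estimates of phase volume are the method of \cite{Kas,Nei76}. Measuring captures
by phase fluxes is also classical, see \cite{Nei14}. To bound these fluxes for
arbitrary potentials we use a lemma on square roots akin to one in \cite{CJS}.

\medskip
Sections \ref{s_outline} and \ref{s_assumptions} describe the setting and the
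hypotheses. Section \ref{s_result} states the result. In Section \ref{s_proof} it
is deduced from the lemmas of Sections \ref{s_expansion} and \ref{s_prelim}, whose
proofs follow the example of Section \ref{s_example}. The Appendix shows that the
hypotheses hold with probability one.

\section{Outline of the problem}\label{s_outline}

The system under study is
\begin{equation}\label{system}
\dot I=\eps f(I,\vfi,\eps),\qquad \dot\vfi=\omega(I)+\eps g(I,\vfi,\eps),
\qquad I\in\R^n,\ \vfi\in\T^m .
\end{equation}
Write $f(I,\vfi,0)=\sum_{l\in\Z^m}f_l(I)e^{i(l,\vfi)}$. In the slow time
$\tau=\eps t$ the {\it averaged system} is
\begin{equation}\label{averaged}
dJ/d\tau=f_0(J),\qquad J(0)=I(0).
\end{equation}
Initial points are taken in $D_0\times\T^m$, where $D_0$ is a compact domain. We
denote by $\B(\eps,\rho)$ the set of those for which $|I(t)-J(\eps t)|$ reaches
$\rho$ at some $t\in[0,1/\eps]$. We want the order of its Lebesgue measure,
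uniformly in $\eps$ and $\rho$.

Let $\D=(f_0,\nabla)$ be the derivative along \eqref{averaged}. For
$k\in\Z^m\setminus\{0\}$ put
$$
x_k(I)=(k,\omega(I)),\qquad b_k=\D x_k .
$$
The set ${\cal R}_k=\{x_k=0\}$ is a {\it resonant surface}, and $b_k$ is the speed
at which the averaged system crosses it. A vector $k$ is {\it primitive} if its
components are coprime.

\section{Formulation of assumptions}\label{s_assumptions}

For two functions of $I$ put
$\Gamma(\phi,\psi)=|\phi|+|\psi|+|\nabla\phi\wedge\nabla\psi|$. The last term is
zero if $n=1$. Positivity of $\Gamma$ says that the zero sets of $\phi,\psi$ meet
transversally, if at all. In the following conditions $D$ is a compact domain,
$c,M$ are some positive constants, and $k,l$ are non-zero integer vectors.

\begin{enumerate}[label=\Alph*)]
\item The functions $\omega,f,g$ are $C^\infty$ for $I$ near $D$ and small
$\eps\ge0$. For $0\le\tau\le1$, the solutions of \eqref{averaged} that start in
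$D_0$ lie in $D$, at distance at least $4d>0$ from its boundary.

\item In $D$ we have $\Gamma(x_k,b_k)\ge c|k|^{-M}$ for all $k$, and
$\Gamma(x_k,x_l)\ge c(|k||l|)^{-M}$ for all non-parallel $k,l$.

\item In $D$ we have $\sum_{j=0}^n|\D^jx_k|\ge c|k|^{-M}$ for all $k$.
\end{enumerate}

Conditions B) and C) involve only $\omega$ and $f_0$. They allow resonances to
intersect and to be touched by averaged trajectories.

One more condition is needed for the lower bound. For primitive $k$ let
$$
\Phi_k(\gamma,I)=\sum_{j\ne0}f_{jk}(I)e^{ij\gamma}.
$$
Let $V_k(\gamma,I)$ be the periodic function of $\gamma$ with zero mean such that
$\p_\gamma V_k=-(\nabla x_k,\Phi_k)$, and put
$$
w_k(I)=\frac1{2\pi}\int_0^{2\pi}V_k\Phi_k\,d\gamma\in\R^n .
$$

\begin{enumerate}[label=\Alph*)]
\setcounter{enumi}{3}
\item For some primitive $k$ and some interior point $I_*$ of $D_0$,
$$
x_k(I_*)=b_k(I_*)=0,\qquad \D b_k(I_*)\ne0,\qquad w_k(I_*)\ne0 .
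$$
In a neighbourhood of $I_*$ we have $\Gamma(x_l,b_k)\ge c|l|^{-M}$ for all $l$.
\end{enumerate}

\begin{proposition}\label{typical}
Take any system satisfying A). Add to $\omega$ a vector polynomial in $I$ of
degree at most $n+1$, and add to $f$ the sum
$\sum_{l\in\Z^m}2^{-|l|}\,{\rm Re}\,(z_le^{i(l,\vfi)})$. Let the vector of
coefficients of the polynomial and the vectors $z_l\in\mathbb C^n$ be independent
and uniformly distributed in balls of an arbitrarily small fixed radius about the
origin. Then B) and C) hold almost surely. If $n\ge2$ and $m\ge3$, so does D).
\end{proposition}

\section{Estimate of the error}\label{s_result}

\begin{theorem}\label{main}
Assume A), B), C). There are positive constants $\eps_0,\rho_0,K_1,K_2$ such that
the following holds for $0<\eps\le\eps_0$ and $\sqrt\eps\le\rho\le\rho_0$.

(a) We have
$$
\mes\B(\eps,\rho)\le K_1\Big(\frac{\eps}{\rho^2}+\sqrt\eps\Big).
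$$

(b) If D) is satisfied too, then
$$
\mes\B(\eps,\rho)\ge K_2\Big(\frac{\eps}{\rho^2}+\sqrt\eps\Big).
$$
\end{theorem}

{\bf Remark.} Suppose that we may discard initial conditions of small measure
$\varkappa$. If $\varkappa\ge2K_1\sqrt\eps$, the best accuracy on the remaining
set has the order $\sqrt{\eps/\varkappa}$, whereas \eqref{old} gives
$\sqrt\eps/\varkappa$. For $\varkappa=2K_1\sqrt\eps$ this is $\eps^{1/4}$ instead
of $1$. If $\varkappa<K_2\sqrt\eps$, an error of order $1$ remains. For $n=1$ or
$m\le2$ we do not claim that D) is typical.

\medskip
Informally, the term $\sqrt\eps$ counts captured trajectories, and the term
$\eps/\rho^2$ comes from tangencies. A trajectory that crosses a resonance with
speed $\sigma$ spends slow time $\sqrt\eps/\sigma$ in the resonant zone and
acquires an error of this size. Near a tangency such trajectories have measure
$\sigma^2$.

The proof is organized as follows. The error is bounded by a weighted sum of the
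times spent near individual resonances. For each resonance we average out all the
others. We discard the trajectories that enter an oscillatory domain of the
pendulum-like system away from double resonances of low order. Their total
measure is $O(\sqrt\eps)$. Along any other trajectory the approximate integral
yields a bounded function that grows near the resonance, apart from an error with
a small mean. This limits the time spent there.

\section{Expansion near a resonant surface}\label{s_expansion}

Put $\mu=\sqrt\eps$. A prime denotes the derivative with respect to $\theta=\mu t$,
so that $0\le\theta\le1/\mu$. Let
$$
P_l=x_l/\mu,\qquad W_l=(1+P_l^2)^{-1}.
$$
The letters $C,c$ stand for positive constants. We write $C_k$, $C_{k,l}$ for
bounds that grow at most polynomially in $|k|,|l|$, and $a_k$ for positive
sequences that decay faster than any power of $|k|$. They all depend only on the
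system and may change from line to line. For instance, $C_k\sqrt{a_k}$ is again
written $a_k$. We extend $\omega,f,g$ from $D$ to smooth functions with compact
support in $I$. This does not affect $\B(\eps,\rho)$ for $\rho\le d$. Note that
\begin{equation}\label{compare}
W_l(I)\le C(1+s^2)|l|^2\,W_l(\tilde I)\quad\text{if } |I-\tilde I|\le s\mu .
\end{equation}

\begin{lemma}\label{l_aver}
Let $k$ be primitive, or let $k=0$ and $\Phi_0=0$. There is a diffeomorphism
$(I,\vfi)\mapsto(\hat I,\hat\vfi)$ of $\R^n\times\T^m$, with Jacobian between $1/2$
and $2$ and with $|\hat I-I|\le C\mu$, such that
$$
\hat I'=\mu\big[f_0(\hat I)+\Phi_k((k,\hat\vfi),\hat I)+O(r_k(\hat I))\big],\qquad
\hat\vfi'=\mu^{-1}\omega(\hat I)+O(r_k(\hat I)).
$$
Here $r_k=\mu+\sum_{l\notin\Z k}a_lW_l$, and the estimates are uniform in $k$.
\end{lemma}

When a primitive $k$ is fixed, we work in these variables and omit the hats and
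the index $k$. With $\gamma=(k,\vfi)$ and $F(\gamma,I)=V(\gamma,I)-b(I)\gamma$ we get
\begin{equation}\label{pendulum}
\gamma'=P+O(C_kr),\qquad P'=-\p_\gamma F+O(C_kr),\qquad I'=O(\mu).
\end{equation}
The $C^2$ norm of $V$ is at most $a_k$. The counterpart of the approximate integral
of \cite{GNO} is
$$
E=\tfrac12P^2+F=H-b\gamma,\qquad H=\tfrac12P^2+V .
$$
We write its balance in the form
\begin{equation}\label{balance}
H'=bP+O\big(C_k\,[\,r(|P|+|\p_\gamma V|)+\mu\,]\big).
\end{equation}
The slow variables are not frozen here, so \eqref{balance} holds at any distance
from the resonance.

To describe the oscillatory domains, put
$$
U_\pm(\gamma,I)=\max_{0\le s\le2\pi}\big[F(\gamma\pm s,I)-F(\gamma,I)\big],\qquad
U=\min(U_+,U_-).
$$
These functions are Lipschitz and periodic in $\gamma$, and $U_-=U_++2\pi b$. If
$b\ge0$, then
\begin{equation}\label{runmax}
F(\gamma)+U(\gamma)=\sup_{s\ge0}F(\gamma+s).
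\end{equation}
If $b\le0$, the same is true with $s\le0$. It follows that
\begin{equation}\label{Ufacts}
\begin{gathered}
0\le U\le a_k,\qquad U\ge\max_\gamma V-V-2\pi|b|,\\
\p_\gamma U=-\p_\gamma F\quad\text{and}\quad|b|\le\max|\p_\gamma V|
\quad\text{wherever } U>0 .
\end{gathered}
\end{equation}

Fix a constant $\bar P\ge1$ with $\bar P^2\ge8\max|V_k|$ for all $k$. The
{\it resonant zone} is the set $|P|\le\bar P$. Only vectors with
$|k|\le\eps^{-\beta}$ will be considered. Finitely many bounds of the type $C_k$
occur in the proof, and their exponents do not depend on $\beta$. We take
$\beta>0$ so small that for each of them
\begin{equation}\label{beta}
C_k\sqrt\mu\to0\quad\text{as }\eps\to0,\text{ uniformly in }|k|\le\eps^{-\beta}.
\end{equation}

Let $D_j$, $j=1,2,3$, be the closed $jd$-neighbourhood of the union of the averaged
trajectories in A). Since $\Gamma(x_k,b_k)\le|x_k|+C|k||\nabla x_k|$, condition B)
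gives $|\nabla x_k|\ge1/C_k$ at the points of $D$ where $|x_k|\le1/C_k$. So a point
$I\in D_2$ of the resonant zone has a unique nearest point $y\in{\cal R}_k\cap D_3$.
The pair $(P,y)$ gives coordinates in the zone, and
$$
|I-y|\le C_k\mu,\qquad |y'|\le C\mu,\qquad dI\le C_k\mu\,dP\,dy ,
$$
where $dy$ is the surface measure. By \eqref{compare}, within the zone we may
evaluate $F$ and $r$ in \eqref{pendulum} at $y$ instead of $I$, after enlarging
$C_k$ and the sequence $a_l$ in $r$. The {\it oscillatory domain} is the part of the
zone where
$$
Z=\tfrac12P^2-U(\gamma,y)
$$
is negative.

\section{Preliminary estimates}\label{s_prelim}

\subsection{Estimates of phase volume}

Denote by $\langle\cdot\rangle$ the integral over initial points. The divergence of
\eqref{system} is $O(\eps)$, so over time $1/\eps$ the flow changes volumes by a
bounded factor. Hence for any function $\psi\ge0$ on the phase space and $\tau\le1$,
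\begin{equation}\label{liouville}
\Big\langle\int_0^{\tau/\mu}\psi\,d\theta\Big\rangle\le
\frac{C\tau}{\mu}\int\psi\,dI\,d\vfi .
\end{equation}
This is also true in the variables of Lemma \ref{l_aver}. If $\psi=\psi(P,\gamma,y)$
is supported in the resonant zone, the right-hand side is at most
$C_k\int\psi\,dP\,d\gamma\,dy$. We follow trajectories only while they are in $D_2$.
Accordingly, integrals in $I$ are taken over $D_2$, and integrals in $y$ over
${\cal R}_k\cap D_3$.

\begin{lemma}\label{l_vol}
For non-parallel $k,l$ and $s>0$,
\begin{gather*}
\int dy\le C_k,\qquad \int_{|b_k|\le s}dy\le C_ks,\qquad
\int_{|x_l|\le s}dy\le C_{k,l}\,s,\\
\int W_k\,dI\le C_k\mu,\quad \int_{|b_k|\le s}W_k\,dI\le C_k\mu(s+\mu),\quad
\int W_kW_l\,dI\le C_{k,l}\,\mu^2 .
\end{gather*}
In particular, $\int r_k\,dy\le C_k\mu$ and $\int r_kW_k\,dI\le C_k\mu^2$ for
primitive $k$.
\end{lemma}

\subsection{Estimates for capture and for passage}

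Let $\mu\le\rho\le\sqrt\mu$. Denote by $\theta_\rho$ the first moment at which the
error reaches $\rho$, and put $\theta_\rho=1/\mu$ if there is none. The weighted time
spent near the resonance is
$$
T_k=\int_0^{\theta_\rho}W_k\,d\theta .
$$
We cut out double resonances of low order by the function
$$
\zeta(y)=\prod_{l\notin\Z k,\ |l|\le|k|}
\zeta_0\Big(\frac{x_l(y)}{\mu|k|^{M_1}}\Big),\qquad
\zeta_0(s)=\min\big(1,(|s|-1)_+\big).
$$
Let ${\cal V}_k$ be the set of initial points whose trajectories visit
$\{Z<0,\ \zeta=1\}$ at some $\theta\le\theta_\rho$.

\begin{lemma}\label{l_capture}
The constant $M_1$ can be chosen so that $\mes{\cal V}_k\le C|k|^{-m-1}\mu$.
\end{lemma}

\begin{lemma}\label{l_time}
Let $\sqrt\mu\le\sigma\le1$. There is a function $Y_k\ge0$ of the initial point such
that $\langle Y_k\rangle\le C_k\sigma$ and
$$
T_k\le C_k/\sigma+Y_k\quad\text{outside }{\cal V}_k .
$$
\end{lemma}

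Lemma \ref{l_aver} and these three lemmas are established in Section
\ref{s_prelim_proofs}.

\subsection{Estimates near a tangency}

The next two lemmas assume D). Their proofs occupy Section \ref{s_tangency}.

\begin{lemma}\label{l_slow}
There are positive constants $K,\sigma_0,c_0$ such that
$$
\mes\B(\eps,c_0\mu/\sigma)\ge c\sigma^2\quad\text{for}\quad
K\sqrt\mu\le\sigma\le\sigma_0 .
$$
\end{lemma}

\begin{lemma}\label{l_long}
There is a constant $\rho_0\in(0,d]$ such that $\mes\B(\eps,\rho_0)\ge c\mu$.
\end{lemma}

\section{Proof of Theorem 1}\label{s_proof}

(a) Let $\mu\le\rho\le\sqrt\mu$. Lemma \ref{l_aver} with $k=0$ and Gronwall's
inequality give
$$
|I-J|\le C\mu\Big(1+\int_0^{\theta_\rho}r_0\,d\theta\Big)
\le C\mu\Big(1+\sum_ka_kT_k\Big),\qquad\theta\le\theta_\rho .
$$
The sum runs over primitive $k$ with $|k|\le\eps^{-\beta}$. Indeed, $W_{jk}\le W_k$,
and the vectors with $|k|>\eps^{-\beta}$ contribute at most
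$\mu^{-1}\sum_{|k|>\eps^{-\beta}}a_k\le C$. By \eqref{compare} it does not matter in
which of the variables of Lemma \ref{l_aver} we evaluate $W_k$.

By Lemma \ref{l_capture}, the set ${\cal V}=\bigcup_k{\cal V}_k$ has measure at most
$C\mu$. By Lemma \ref{l_time}, there is a constant $A\ge1$ such that on
$\B(\eps,\rho)\setminus{\cal V}$
$$
\rho\le A\mu\,(1/\sigma+Y),\qquad\text{where } Y=\sum_ka_kY_k,\quad
\langle Y\rangle\le C\sigma .
$$
Suppose that $\rho\ge2A\mu$ and take $\sigma=2A\mu/\rho\in[\sqrt\mu,1]$. Then
$Y\ge1/\sigma$ on this set, and Chebyshev's inequality yields
$$
\mes\B(\eps,\rho)\le C\sigma^2+C\mu\le C(\eps/\rho^2+\sqrt\eps).
$$
For $\rho<2A\mu$ the estimate is trivial. For $\rho>\sqrt\mu$ it follows from the case
$\rho=\sqrt\mu$, because $\B(\eps,\rho)$ decreases as $\rho$ grows.

\medskip
(b) Lemma \ref{l_slow} gives $\mes\B(\eps,\rho)\ge c\eps/\rho^2$ for
$c_0\mu/\sigma_0\le\rho\le c_0\sqrt\mu/K$. By monotonicity this remains true, with
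another $c$, down to $\rho=\mu$. Lemma \ref{l_long} gives $\mes\B(\eps,\rho)\ge c\mu$
for all $\rho\le\rho_0$. Finally, $\eps/\rho^2\le C\mu$ for $\rho\ge c_0\sqrt\mu/K$.
These three facts imply (b).

\section{Example}\label{s_example}

Let $\omega=(1,\sqrt2+I_1,I_2)$ and
$$
\dot I_1=\eps(1+\cos\vfi_3+\ldots),\qquad \dot I_2=\eps(I_1+\sin\vfi_3+\ldots).
$$
The dots stand for any smooth terms without harmonics $(0,0,j)$, $j\in\Z$. Let $D_0$
be a disc about the origin and $D$ a large disc. We have
$$
x_k=k_1+k_2(\sqrt2+I_1)+k_3I_2,\qquad b_k=k_2+k_3I_1,\qquad \D b_k=k_3 .
$$
Looking at the last non-zero component of $k$, we see that $\Gamma(x_k,b_k)$ and the
sum in C) are at least $1$. For non-parallel $k,l$, either
$|\nabla x_k\wedge\nabla x_l|\ge1$, or $k_ix_l-l_ix_k$ is a non-zero integer constant
for $i=2$ or $i=3$. So B) holds.

For $k=(0,0,1)$ and $I_*=0$ we have $b_k=I_1$, $V_k=\cos\gamma$ and $w_k=(1/2,0)$.
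Moreover, $\Gamma(x_l,b_k)\ge1$ if $l_3\ne0$, and otherwise
$\Gamma(x_l,b_k)\ge|l_1+l_2\sqrt2|/|l|\ge c|l|^{-2}$. Hence D) holds, and both parts of
Theorem \ref{main} apply.

\section{Proofs of preliminary estimates}\label{s_prelim_proofs}

\subsection{Proof of Lemma \ref{l_aver}}

Let $q(P)=P/(R^2+P^2)$ with a constant $R\ge1$. Put $\hat I=I-\mu u$,
$\hat\vfi=\vfi-v$, where
$$
u=-i\sum_{l\notin\Z k}q(P_l)f_l\,e^{i(l,\vfi)},\qquad
v=-\sum_{l\notin\Z k}q(P_l)^2\,\frac{\p\omega}{\p I}f_l\,e^{i(l,\vfi)} .
$$
These functions are real. They and their first derivatives with respect to
$(I/\mu,\vfi)$ are $O(1/R)$. For a large $R$, which we now fix, the map is therefore
a diffeomorphism with the stated bounds.

Each of $|1-Pq|$, $|dq/dP|$ and $q^2$ is at most $C/(1+P^2)$. Also $P_l'=O(|l|)$,
$(l,\vfi)'=P_l+O(\mu|l|)$ and $I'=O(\mu)$. Differentiating term by term we find
$$
u'=\sum_{l\notin\Z k}f_le^{i(l,\vfi)}+O(r_k),\qquad
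v'=\frac{\p\omega}{\p I}u+O(r_k),\qquad v=O(r_k).
$$
Since $\omega(I)/\mu=\omega(\hat I)/\mu+(\p\omega/\p I)u+O(\mu)$, this gives the
equation for $\hat\vfi$. It gives the equation for $\hat I$ as well, because replacing
$(I,\vfi)$ by $(\hat I,\hat\vfi)$ in $f_0+\Phi_k$ costs $O(\mu+|v|)$. By
\eqref{compare} we may evaluate $r_k$ at $\hat I$.

\subsection{Proof of Lemma \ref{l_vol}}

Let $\phi$ be $x_l$ or $b_k$; in the second case $C_{k,l}$ means $C_k$. On the part
of $D_3$ where $|x_k|+|\phi|\le1/C_{k,l}$, condition B) gives
$|\nabla x_k\wedge\nabla\phi|\ge1/C_{k,l}$. (For $n=1$ this part is empty.) By the
inverse function theorem, it is covered by at most $C_{k,l}$ coordinate cubes, of
side at most $1$, in which $x_k$ and $\phi$ are two of the coordinates. The first and
second derivatives of these charts and of their inverses are at most $C_{k,l}$. In
the same way, $\{|x_k|\le1/C_k\}$ is covered by $C_k$ cubes in which $x_k$ is a
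coordinate.

Inside the cubes all six estimates follow from Fubini's theorem and the equality
$\int_\R(1+x^2/\mu^2)^{-1}dx=\pi\mu$. Outside them, either one of the factors $W$ is
at most $C_{k,l}\mu^2$, or $s\ge1/C_{k,l}$ and the estimate follows from the bound
for $\int dy$ or $\int W_k\,dI$. The third estimate implies
\begin{equation}\label{Wtail}
\int W_l\,dy\le C_{k,l}\,\mu,\qquad
\int_{|x_l|\ge s}W_l\,dy\le C_{k,l}\,\mu^2/s .
\end{equation}
Summation over $l$ with the weights $a_l$ gives the estimates involving $r_k$.

\subsection{Proof of Lemma \ref{l_capture}}

The following fact takes the place of non-degeneracy conditions on $F$.

\begin{lemma}\label{l_root}
Let $h(s)$ be a function on an interval of length at most $2\pi$ such that
$0\le h\le A$ and $h(s)+As^2/2$ is convex. Then
$$
\int_{h>0}\frac{|dh/ds|}{\sqrt h}\,ds\le C\sqrt A .
$$
\end{lemma}

{\it Proof.} It suffices to bound the variation of $\sqrt{h+\delta}$ uniformly in
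$\delta>0$. Variation is lower semicontinuous, so after mollification we may assume
that $h$ is smooth. Let $(s_1,s_2)$ be a component of $\{dh/ds>0\}$. Unless $s_2$ is
the end of the whole interval, $dh/ds$ vanishes at $s_2$. Then $dh/ds\le A(s_2-s)$ on
the component, and $h(s_2)-h(s_1)\le A(s_2-s_1)^2$. So $\sqrt{h+\delta}$ increases
there by at most $\sqrt A\,(s_2-s_1)$. The one exceptional component contributes at
most $\sqrt A$. Thus the positive variation is at most $(2\pi+1)\sqrt A$. The negative
variation exceeds it by at most $\sqrt A$. \hfill$\square$

\medskip
We deduce that
\begin{equation}\label{BV}
\int_{U>0}\frac{|\p_\gamma U|}{\sqrt U}\,d\gamma\le a_k\ \text{ for each }y,\qquad
\int_{U>0}\frac{|\nabla_yU|}{\sqrt U}\,d\gamma\,dy\le a_k .
\end{equation}
Indeed, $U_\pm$ is the maximum over $s$ of the functions
\begin{equation}\label{family}
V(\gamma\pm s,y)-V(\gamma,y)\mp b(y)s ,
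\end{equation}
and the convexity condition of Lemma \ref{l_root} passes to maxima. The second
derivatives of \eqref{family} in $\gamma$ are at most $a_k$. For fixed $y$ the
function $U\le a_k$ is one of $U_\pm$, so the first estimate follows.

The second estimate is void for $n=1$, so let $n\ge2$. By \eqref{Ufacts}, only the
strip $|b|\le\max|\p_\gamma V|\le a_k$ matters. For all but finitely many $k$ it is
covered by the cubes constructed above for the pair $x_k,b_k$. There $b$ is a
coordinate. Hence in the strip the functions \eqref{family} and their second
derivatives in the coordinates on ${\cal R}_k$ are at most $a_k$. Apply Lemma
\ref{l_root} to $U_+$ and $U_-$ on each coordinate segment, and use that
$\nabla_yU=\nabla_yU_\pm$ almost everywhere on $\{U=U_\pm\}$. For each of the remaining
$k$ the same argument in any finite atlas gives a finite bound, which we include in
$a_k$. This proves \eqref{BV}.

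Now take $\delta>0$. Let $\chi(Z)$ equal $1$ for $Z\le-2\delta$, equal $0$ for
$Z\ge-\delta$, and be linear in between. The function $\Psi=\chi(Z)\zeta(y)$, extended
by zero outside the resonant zone, is Lipschitz. By \eqref{liouville}, almost every
trajectory spends zero time in any given null set, so the chain rule may be used.
A trajectory that visits $\{Z\le-2\delta,\ \zeta=1\}$ satisfies
$\Psi|_{\theta=0}+\int|\Psi'|\,d\theta\ge1$. The measure of the corresponding initial
points is thus at most
\begin{equation}\label{flux}
\langle\Psi|_{\theta=0}\rangle+
\Big\langle\int_0^{\theta_\rho}|\Psi'|\,d\theta\Big\rangle .
\end{equation}
On the support of $\Psi$ we have $|P|\le\sqrt{2U}$, so the first term is at most
$a_k\mu$.

Where $Z<0$ we have $\p_\gamma U=-\p_\gamma F$. The principal terms in $Z'$ cancel,
and \eqref{pendulum} gives
$$
|Z'|\le C_k\big[r(y)(|P|+|\p_\gamma U|)+\mu|\nabla_yU|\big].
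$$
For fixed $\gamma,y$, the set $\{P:-2\delta<Z<-\delta\}$ is empty unless $U>\delta$.
Over this set $\int|P|\,dP\le2\delta$ and $\int dP\le C\delta/\sqrt U$. By
\eqref{liouville}, the second term in \eqref{flux} is at most
$$
C_k\int_{U>0}\Big[\zeta r+r\frac{|\p_\gamma U|}{\sqrt U}
+\mu\frac{|\nabla_yU|}{\sqrt U}+\mu\sqrt U\,|\nabla\zeta|\Big]d\gamma\,dy .
$$
The two middle summands contribute at most $a_k\mu$ by \eqref{BV} and Lemma
\ref{l_vol}. So does the last one, because Lemma \ref{l_vol} gives
$\int|\nabla\zeta|\,dy\le C_k$ for every $M_1$.

In the first summand split $r$ into three parts. The term $\mu$ contributes at most
$a_k\mu$, since $|b|\le a_k$ on the domain of integration. By \eqref{Wtail}, the terms
with $|l|>|k|$ contribute at most $\sum_{|l|>|k|}a_lC_{k,l}\mu\le a_k\mu$. For
$|l|\le|k|$ we have $|x_l|\ge\mu|k|^{M_1}$ on the support of $\zeta$, so these terms
contribute at most $C_k|k|^{-M_1}\mu$. This $C_k$ does not depend on $M_1$. For large
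$M_1$, therefore, \eqref{flux} is at most $C|k|^{-m-1}\mu$. The bound is uniform in
$\delta$, and we let $\delta\to0$.

\subsection{Proof of Lemma \ref{l_time}}

{\it Division of the time interval.} We claim that $[0,\theta_\rho]$ splits into at
most $C_k$ intervals, on each of which one of the following holds throughout:
$$
\text{(i) } |x_k|\ge1/C_k,\qquad \text{(ii) } |b|\le C_k\sigma,\qquad
\text{(iii) } |b|\ge\sigma/C_k .
$$
By C), the averaged trajectory splits into $C_k$ arcs on each of which
$|\D^jx_k|\ge1/C_k$ for some $j\le n$. The values of $x_k$ and $b$ on the true and
averaged trajectories differ by at most $C|k|\sqrt\mu$. By \eqref{beta}, the cases
$j=0$ and $j=1$ lead to (i) and (iii). If $j\ge2$, then by Rolle's theorem
$b(J(\tau))$ takes each value at most $n$ times on the arc. We cut the arc where
$|b(J)|=(C|k|+1)\sigma$ and obtain intervals of types (ii) and (iii).

Intervals of type (i) contribute at most $C_k\mu$ to $T_k$. Let ${\cal S}$ be the union
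of the sets
$$
\{|b|\le C_k\sigma\},\qquad\{|P|\le\sigma\},\qquad\{|P|\le\bar P,\ \zeta<1\}.
$$
Lemma \ref{l_vol} gives $\int_{\zeta<1}dy\le C_k\mu$. By the same lemma and
\eqref{liouville},
\begin{equation}\label{slowset}
\Big\langle\int_0^{\theta_\rho}W\,{\bf 1}_{\cal S}\,d\theta\Big\rangle\le C_k\sigma .
\end{equation}
This accounts for the intervals of type (ii).

\medskip
{\it A growing function.} Consider an interval of type (iii) on a trajectory that
starts outside ${\cal V}_k$. We may assume $b>0$, since the other case is obtained by
changing the signs of $P,\gamma,b$. By \eqref{beta}, quantities of size $C_k\mu$ are
negligible compared with $b$. Put
\begin{gather*}
G=H-\max_\gamma V+7b,\qquad Q=G_++b,\qquad h=\frac{G_+}{Q}+\arctan\sqrt Q,\\
\Lambda=S(P)\,h,\qquad S(P)=\max\big(-1,\min(1,P/\mu)\big).
\end{gather*}
Then $|\Lambda|\le3$. For $G>0$,
$$
\lambda:=\frac{\p h}{\p G}=\frac b{Q^2}+\frac1{2\sqrt Q\,(1+Q)}\le\frac2Q,\qquad
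\Big|\frac{\p h}{\p b}\Big|\le\frac2Q .
$$
The function $\max_\gamma V-V$ is non-negative and has a bounded second derivative in
$\gamma$. Hence $|\p_\gamma V|^2\le C(\max_\gamma V-V)$. For $G>0$ this gives
$|\p_\gamma V|\le C(|P|+\sqrt b)$. The balance \eqref{balance} now shows that, at almost
every moment,
$$
|h'-\lambda bP\,{\bf 1}_{G>0}|\le e_1,\qquad
e_1=\begin{cases}C_k\big[r(|P|+\sqrt b)\lambda+\mu/Q\big],&G>0,\\
C_k\mu/\sqrt b,&G\le0.\end{cases}
$$

The factor $S(P)$ changes only for $|P|<\mu$. If $\zeta=1$ at such a point, then
$Z\ge0$, so $U\le\mu^2/2$. By \eqref{runmax}, $U\ge s\,\p_\gamma F-Cs^2$ for all
$s\ge0$. Taking $s=\mu$ we get $\p_\gamma F\le C\mu$, and hence $P'\ge-C_kr$. If
$\zeta<1$, we just use $|P'|\le C_k$. Thus
\begin{equation}\label{growth}
\Lambda'\ge\lambda bP\,S(P)\,{\bf 1}_{G>0}-e_1-e_2,\qquad
e_2=\frac{C_k}\mu\,(r+{\bf 1}_{\zeta<1})\,{\bf 1}_{|P|<\mu}.
\end{equation}

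The first term on the right is non-negative. We show that outside ${\cal S}$ it is at
least $\sigma W/C_k$. First, $G>0$ there. For $|P|\ge\bar P$ we have $G\ge P^2/4$. For
$|P|\le\bar P$ we have $Z\ge0$, so $G\ge(7-2\pi)b-C_k\mu>0$ by \eqref{Ufacts}. Next,
$PS(P)=|P|\ge\sigma$ and $Q\le P^2/2+8b$. If $P^2\le b$, the first summand of $\lambda$
gives $\lambda b|P|\ge\sigma/81$. If $P^2\ge b$, the second gives
$\lambda b|P|\ge bW/54\ge\sigma W/C_k$.

Integrate \eqref{growth} and add over the intervals. We obtain $T_k\le C_k/\sigma+Y_k$
with
$$
Y_k=\int_0^{\theta_\rho}\Big[W\,{\bf 1}_{\cal S}
+\frac{C_k}\sigma(e_1+e_2)\Big]d\theta .
$$
Here $e_1,e_2$ are extended to negative $b$ by symmetry, and by zero to
$|b|<\sigma/C_k$.

\medskip
{\it The mean of the errors.} Since $\mu/\sigma\le\sigma$, in view of \eqref{slowset} it
remains to prove that
\begin{equation}\label{errors}
\Big\langle\int_0^{\theta_\rho}(e_1+e_2)\,d\theta\Big\rangle\le C_k\mu .
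\end{equation}
For $e_2$ this follows from \eqref{liouville} and
$\int(r+{\bf 1}_{\zeta<1})\,dy\le C_k\mu$. For $|P|\ge\bar P$ we have $Q\ge P^2/4$, so
$e_1\le C_krW$, and we use $\int rW\,dI\le C_k\mu^2$.

For $|P|\le\bar P$ fix $\gamma$ and $y$. As $P$ varies, $b$ and $G-P^2/2$ change by at
most $C_k\mu$, which is negligible compared with $b$. So on the set $G>0$ the function
$Q$ agrees within a factor $2$ with a function $Q_0=P^2/2+{\rm const}$, and
$Q_0\ge b/2$ there. As $|P|\,dP=|dQ_0|$, we have
$$
\int_{G>0}|P|\lambda\,dP\le C .
$$
On the same set $Q_0\ge(|P|-p)^2/2$ for some $p\ge0$ that does not depend on $P$.
Together with $Q_0\ge b/2$ this gives
$$
\int_{G>0}\frac{dP}Q\le\frac C{\sqrt b},\qquad
\int_{G>0}\sqrt b\,\lambda\,dP\le C .
$$
Hence $\int e_1\,dP\le C_k\big(r(y)+\mu|b(y)|^{-1/2}\big)$. By Lemma \ref{l_vol},
$\int|b|^{-1/2}dy\le C_k$, and \eqref{errors} follows.

\section{Proofs of lemmas about motion near a tangency}\label{s_tangency}

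Here $k$ is the fixed vector of condition D). Changing its sign if necessary, we
assume $\D b(I_*)>0$. Put $e=w(I_*)/|w(I_*)|$. Choose $\delta>0$ so that the ball
$|I-I_*|\le3\delta$ lies in $D_0$ and in the neighbourhood named in D), and so that in
this ball $x_k,b$ are part of a coordinate system, $\D b\ge c$ and $(e,w)\ge c$.

\bigskip
{\bf Proof of Lemma \ref{l_slow}.}
For large $H$ and $P=\sqrt{2(H-V)}$, the time average of $\Phi$ over one rotation is
$$
\bar\Phi(H,I)=\frac{\int_0^{2\pi}\Phi P^{-1}d\gamma}{\int_0^{2\pi}P^{-1}d\gamma}
=\frac{w(I)}{2H}+O(H^{-2}).
$$
Fix $H_0>1+\max|V|$ so large that $(e,\bar\Phi)\ge c$ in the ball for
$H_0\le H\le H_0+3$. Define
\begin{align*}
{\cal A}&=\{P>0,\ 1\le H-H_0\le2,\ 3\sigma\le b\le4\sigma,\ |I-I_*|\le\delta\},\\
{\cal A}_1&=\{P>0,\ 0\le H-H_0\le3,\ 2\sigma\le b\le5\sigma\}.
\end{align*}
In ${\cal A}_1$ we have $c\le P\le C$, and \eqref{balance} becomes $H'=bP+O(r)$.

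Fix $\tau_1\le1/2$ so that $I$ moves by less than $\delta/2$ in slow time $2\tau_1$. In
this proof only initial points with $|I(0)-I_*|\le2\delta$ are considered. Let $X$ be
the time that a trajectory spends in ${\cal A}$ for $0\le\theta\le\tau_1/\mu$. At each
such moment the image of our set of initial points contains ${\cal A}$. The volume of
${\cal A}$ is at least $c\mu\sigma$, and Jacobians are bounded. Hence
\begin{equation}\label{Xmean}
\langle X\rangle\ge c\sigma .
\end{equation}
We must rule out that this mean is produced by a few trajectories that keep
returning to ${\cal A}$.

Let $\check I$ be the slow variable of Lemma \ref{l_aver} for $k=0$. Put
$$
Y=\int_0^{2\tau_1/\mu}\Big[r\,{\bf 1}_{{\cal A}_1}
+\frac\mu\sigma\,r_0(\check I)\,{\bf 1}_{|b(\check I)|\le6\sigma}\Big]d\theta .
$$
By the last part of D), the proof of Lemma \ref{l_vol} applies in the ball to each
pair $x_l,b$. It gives $\int_{|b|\le6\sigma}r_0\,dI\le C\mu\sigma$ there. Also
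$r\le CrW$ on ${\cal A}_1$. So $\langle Y\rangle\le C\mu$ by \eqref{liouville}.

We have $b(\check I)'\ge\mu(c-Cr_0(\check I))$. Integrate the derivative of
$b(\check I)$ truncated at $\pm6\sigma$. Since $|b(\check I)-b|\le C\mu$, we find that
the time spent in $\{|b|\le5\sigma\}$ before $\tau_1/\mu$ is at most $C(1+Y)\sigma/\mu$.

Next consider the function $\chi_1(H)\chi_2(b/\sigma){\bf 1}_{P>0}$. Here $\chi_1$ rises
linearly from $0$ to $1$ on $[H_0,H_0+3]$ and is constant on either side. The
Lipschitz function $\chi_2$ has values in $[0,1]$, equals $1$ on $[3,4]$ and vanishes
outside $[2,5]$. The product is continuous and lies in $[0,1]$. Its derivative is at
least
$$
c\sigma{\bf 1}_{\cal A}-Cr\,{\bf 1}_{{\cal A}_1}
-C\frac\mu\sigma{\bf 1}_{|b|\le5\sigma}.
$$
Therefore $\sigma X\le C(1+Y)$. With \eqref{Xmean} this gives
$c\sigma^2\le C\mes\{X>0\}+C\mu$. For any fixed $c_1>0$ we have
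$\mes\{Y>c_1\}\le C\mu/c_1$. If $\sigma\ge K\sqrt\mu$ with $K=K(c_1)$ large, it follows
that
\begin{equation}\label{many}
\mes\{X>0,\ Y\le c_1\}\ge c\sigma^2 .
\end{equation}

Take a trajectory from this set. Let it be in ${\cal A}$ at $\theta_1\le\tau_1/\mu$, and
put $\theta_2=\theta_1+c_1/\sigma\le2\tau_1/\mu$. On $[\theta_1,\theta_2]$, as long as it
stays in ${\cal A}_1$, the value of $H$ changes by at most $Cc_1$, and the value of $b$
by at most $Cc_1\mu/\sigma\le Cc_1\sigma$. We fix $c_1$ so small that the trajectory
cannot leave ${\cal A}_1$ during this time.

Let $N(H,\gamma,I)$ be the periodic solution of $P\,\p_\gamma N=\Phi-\bar\Phi$ that
vanishes at $\gamma=0$. It is smooth, and $N'=\Phi-\bar\Phi+O(\sigma+r)$ in
${\cal A}_1$. Hence
$$
\int_{\theta_1}^{\theta_2}(e,\Phi)\,d\theta\ge c/\sigma-C .
$$
Let $\Delta$ be the maximal error of the averaging method on this trajectory. By Lemma
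\ref{l_aver}, $(I-J)'=\mu[\Phi+O(\Delta+r)]$. Integration over $[\theta_1,\theta_2]$
gives
$$
2\Delta+C\mu\ge c\mu/\sigma-C\mu-C\Delta .
$$
Thus $\Delta\ge c_0\mu/\sigma$ if $\sigma\le\sigma_0$ and $\sigma_0$ is small. Now
\eqref{many} proves the lemma.

\bigskip
{\bf Proof of Lemma \ref{l_long}.}
Since $w(I_*)\ne0$, the function $V(\cdot,I_*)$ is not constant. Let $\gamma_1$ be a
point of its maximum and $\gamma_0\in(\gamma_1,\gamma_1+2\pi)$ a point of its minimum.
As $b(I_*)=0$, there are numbers $E_0<E_1<E_2$ such that for all $I$ near $I_*$
$$
F(\gamma_0,I)<E_0,\qquad F(\gamma_1,I)>E_2,\qquad F(\gamma_1+2\pi,I)>E_2 .
$$
In this neighbourhood take a small ball, centred at a point of ${\cal R}_k$, on which
$b\ge c$. This is possible because $x_k$ and $b$ are independent coordinates.

Consider the initial points with $I$ in the concentric ball of half the radius,
$\gamma_1<\gamma<\gamma_1+2\pi$ and $E\le E_1$. Their measure is at least $c_2\mu$ with
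a constant $c_2>0$. For small $\tau_2$, the true and averaged trajectories stay in the
full ball up to the slow time $\tau_2$. While $E\le E_2$, the phase $\gamma$ cannot
leave its interval, $|P|\le C$, and $|E'|\le CrW$ by \eqref{pendulum}. So $E$ can reach
$E_2$ only if $\int_0^{\tau_2/\mu}rW\,d\theta\ge c$. By \eqref{liouville} and Lemma
\ref{l_vol}, this happens on a set of measure at most $C\tau_2\mu$. Fix $\tau_2$ so that
this is less than $c_2\mu/2$.

For the remaining points $|x_k|\le C\mu$ on the true trajectory at the slow time
$\tau_2$, whereas $x_k(J(\tau_2))\ge c\tau_2-C\mu$. Their error is thus bounded below by
a positive constant.

\section*{Appendix. Probability of the assumptions}

We prove Proposition \ref{typical}. Suppose that random functions $\Theta_{k,l}\ge0$ on
$D$ have Lipschitz constants at most $C_{k,l}$. Suppose also that for some event
$\Omega$
\begin{equation}
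\Pr\big(\Omega\cap\{\Theta_{k,l}(I)\le\delta\}\big)\le C_{k,l}\,\delta^{n+1}
\quad\text{for all }I\in D,\ \delta>0. \tag{$*$}
\end{equation}
A net of mesh $\delta/C_{k,l}$ in $D$ then shows that
$\Pr(\Omega\cap\{\min_D\Theta_{k,l}\le\delta\})\le C_{k,l}\delta$. Take
$\delta=s(|k||l|)^{-M}$ with a large $M$, sum over $k,l$, and let $s\to0$. We see that
almost surely on $\Omega$ there is $c>0$ with $\Theta_{k,l}\ge c(|k||l|)^{-M}$ for all
$k,l$.

At any point, the jet of $x_l$ of order $n+1$ has a bounded probability density
supported in a ball of radius $C_l$. It is independent of $f_0$. The same holds, with
radius $C_{k,l}$, for the joint jet of $x_k,x_l$ if $k,l$ are not parallel. The value
$f_0(I)$ also has a bounded density. Hence $|x_l|+|\nabla x_l|$ and $|x_l|+|f_0|$
satisfy $(*)$ on the whole probability space. It is therefore enough to work on the
event $\Omega$ on which both are at least $c|l|^{-M}$ for all $l$, with given $c,M$.

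On $\Omega$, the inequality $|x_l(I)|\le\delta\le1/C_l$ implies that $|\nabla x_l(I)|$
and $|f_0(I)|$ are at least $1/C_l$. For larger $\delta$ the bound $(*)$ is trivial.
Fix $f_0$ and direct the first coordinate axis along $f_0(I)$. At the point $I$,
$$
\D^jx_k=|f_0|^j\,\p_1^jx_k+\ldots,\qquad
\nabla b_k=|f_0|\,\nabla\p_1x_k+\ldots,
$$
where the dots contain only derivatives of $x_k$ of lower order. Each inequality below
thus confines $n+1$ coordinates of the jet, one after another, to intervals of length
$C_{k,l}\delta$.
\begin{itemize}
\item For $\sum_{j=0}^n|\D^jx_l|\le\delta$ these are $\p_1^jx_l$, $0\le j\le n$.
\item For $\Gamma(x_l,x_k)\le\delta$ with non-parallel $k,l$ these are $x_l$, $x_k$, and
the $n-1$ components of $\nabla x_k$ orthogonal to $\nabla x_l$.
\item For $\Gamma(x_l,b_k)\le\delta$ with arbitrary $k,l$ these are $x_l$, $\p_1x_k$, and
the $n-1$ components of $\nabla\p_1x_k$ orthogonal to $\nabla x_l$.
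\end{itemize}
This gives $(*)$ in all three cases. Conditions B), C) and the last part of D) follow.

Now let $n\ge2$, $m\ge3$, and fix an interior point of $D_0$. Almost surely $f_0\ne0$
there, and we choose the axes as above. Given $f_0$, the four vectors
$\omega,\D\omega,\D^2\omega,\p_2\omega$ at this point have a joint density. So almost
surely any three of them are linearly independent. Then there is $\xi\in\R^m$
orthogonal to the first two and to neither of the last two. The map
$I\mapsto((\xi,\omega),(\xi,\D\omega))$ vanishes at our point and has rank $2$ there.
By the implicit function theorem, it still has a zero nearby when $\xi$ is replaced by
a close rational vector. We get a primitive $k$ and an interior point $I_*$ at which
$x_k=b_k=0$, $\D b_k\ne0$ and $\nu=\nabla x_k\ne0$. Their choice depends only on
$\omega$ and $f_0$.

Finally, fix all the random parameters except $z_k$. The corresponding term of $\Phi_k$
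has the form $u_1\cos\gamma+u_2\sin\gamma$ with $u_1,u_2\in\R^n$. The vector $w_k(I_*)$
is a polynomial in $u_1,u_2$ with the quadratic part
$$
\tfrac12\big[(\nu,u_2)u_1-(\nu,u_1)u_2\big].
$$
This part is non-zero when $u_2=\nu$ and $u_1\ne0$ is orthogonal to $\nu$. Hence
$w_k(I_*)\ne0$ almost surely, which completes the verification of D).

\end{document}
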